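\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem*{question}{Question}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Span}{\operatorname{span}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cX{\mathcal{X}}

\begin{document}
\title{A Universal Cone for Semigroups of Integer Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the semigroup of integer points in a convex cone is a linear image of one that is finitely generated up to symmetry if and only if it is recursively enumerable. A single cone of dimension $6n+18$ serves for all such cones in $\RR^n$. Its integer points are finitely generated up to symmetry, yet no algorithm recognizes them.
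\end{abstract}
\maketitle

\section{Introduction}

The integer points $S_C:=C\cap\ZZ^n$ of a convex cone $C\subseteq\RR^n$ form an additive semigroup, the \emph{conical semigroup} of $C$. (Our cones contain the origin, but need not be closed or pointed.) The monomials on a normal affine toric variety form such a semigroup \cite{Fulton}. So do the integer positive semidefinite matrices, and conical semigroups are the sets over which integer conic programs are posed. In each setting one would like a finite description of $S_C$. A rational polyhedral cone has one in the form of a finite generating set, or Hilbert basis. Other closed full-dimensional cones have no finite generating set.

One substitute, due to Hemmecke and Weismantel \cite{HW}, uses parametrized families of generators. Another, due to De Loera, Marsters, Xu and Zhang \cite{DMXZ}, uses the symmetries of the cone.

\begin{definition}
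A convex cone $C\subseteq\RR^n$, or its semigroup $S_C$, is \emph{$(R,G)$-finitely generated} if $S_C$ is generated by $G\cdot R$, where $R\subseteq S_C$ is finite and $G\subseteq\GL(n,\ZZ)$ is a finitely generated group preserving $C$.
\end{definition}

The positive semidefinite cones and some Lorentz cones have this property \cite{DMXZ}. It is closely related to the existence of a rational polyhedral fundamental domain, studied in general by Looijenga \cite{Looijenga}, and it has been suggested as a basis for algorithms \cite{AKM,BDXZ}. Blekherman, De Loera, Xu and Zhang \cite{BDXZ} asked which cones have it. They obtained irrational polyhedral examples from Dirichlet's unit theorem. They also showed that the property fails for the Fermat cones, for most cones bounded by a smooth algebraic hypersurface, and for two simple cones in $\RR^4$ defined over $\QQ(\sqrt2)$. Most cones just have too few symmetries.

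When a convex set has no good description in its own space, the usual remedy in optimization is to add variables \cite{GPT,LVZ}. This suggests the following definition. For numerical semigroups and polyhedral cones, such images were studied in \cite{BOW}.

\begin{definition}
A convex cone $\widehat C\subseteq\RR^N$ is a \emph{lift} of $S_C$ if $\pi(S_{\widehat C})=S_C$ for some linear map $\pi:\ZZ^N\to\ZZ^n$.
\end{definition}

An $(R,G)$-finitely generated lift is again a finite description, since $S_C$ is then generated by $\pi(G\cdot R)$. In this paper we determine exactly which cones can be described in this way.

\subsection{Our Contributions}

A subset of $\ZZ^n$ is \emph{recursively enumerable} if some algorithm lists its elements. This is clearly necessary for a description as above. Our main result is that it is sufficient, and that the lift can be chosen independently of $C$.

\begin{theorem}\label{thm:main}
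For every $n\ge1$ there is a closed, pointed, full-dimensional convex cone $U_n\subset\RR^{6n+18}$, which is $(R,G)$-finitely generated with $R$ the standard basis, such that the following are equivalent for every convex cone $C\subseteq\RR^n$.
\begin{enumerate}
\item $S_C$ is recursively enumerable.
\item $S_C$ has an $(R,G)$-finitely generated lift.
\item $U_n$ is a lift of $S_C$.
\end{enumerate}
\end{theorem}

This is a counterpart for conical semigroups of Higman's theorem that a finitely generated group embeds in a finitely presented group exactly when it is recursively presented \cite{Higman}. In particular, the geometric obstructions found in \cite{BDXZ} disappear once linearly many variables are added.

\begin{example}[semialgebraic cones]
If $C$ is semialgebraic and defined over the real algebraic numbers, then membership in $S_C$ is decidable, so $U_n$ is a lift of $S_C$. This covers the copositive and completely positive cones, the cones of nonnegative forms, and all polyhedral cones with algebraic generators. All the Fermat cones $\{x^{2k}+y^{2k}\le z^{2k},\ z\ge0\}$ have the same $(R,G)$-finitely generated lift in $\RR^{36}$.
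\end{example}

\begin{example}[cones in the plane]
For irrational $\lambda>0$, the semigroup of $\cone\{(1,0),(1,\lambda)\}$ has an $(R,G)$-finitely generated lift if and only if $\lambda$ is the limit of a computable increasing sequence of rational numbers.
\end{example}

\begin{example}[convex sets]
Let $K\subseteq\RR^{n-1}$ be convex, with $K\cap\ZZ^{n-1}$ recursively enumerable. Applying Theorem~\ref{thm:main} to the cone generated by $(K\cap\ZZ^{n-1})\times\{1\}$ gives an integer matrix $\pi$ such that
\[
K\cap\ZZ^{n-1}=\{x:\ \pi z=(x,1)\text{ for some }z\in S_{U_n}\}.
\]
\end{example}

The generality of $U_n$ limits what $(R,G)$-finite generation can provide on its own.

\begin{theorem}\label{thm:wild}
The cone $U_n$ can be chosen with the following further properties.
\begin{enumerate}
\item No algorithm decides whether a given integer vector lies in $U_n$.
\item There is no rational polyhedral cone in $U_n$ whose images under the integer automorphisms of $U_n$ cover $S_{U_n}$.
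\end{enumerate}
\end{theorem}

Undecidable orbit problems for integer matrix groups are well known \cite{BMV,Mihailova}. The point of (1) is that the undecidable set consists of \emph{all} integer points of a closed convex cone. A universality statement in the spirit of Theorem~\ref{thm:main}, for real linear images of entropy and rank cones, appears in \cite{Entropy}. That statement does not involve lattice points or group actions.

The main difficulty is to make a few orbits generate every integer point of the cone that they span. We handle it by building $U_n$ out of unimodular cones. Section~\ref{sec:general} contains the tools for triangulating and gluing. A unimodular triangulation of $C$ usually involves arbitrarily large changes of basis between neighboring cones. In Section~\ref{sec:bounded} we add dimensions and bypass these large changes by long chains of bounded ones. In Section~\ref{sec:universal} we encode the resulting pattern in a finitely presented group, and use that group to assemble $U_n$. The group theory comes from Higman \cite{Higman} and Mihailova \cite{Mihailova}.

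Our results concern lifts. They do not classify the cones that are themselves $(R,G)$-finitely generated, and they do not address the conjecture of \cite{BDXZ} on simple cones. We also leave open whether images can be replaced by sections.

\begin{question}
If $C$ is closed and pointed and $S_C$ is recursively enumerable, is $S_C$ the intersection of an $(R,G)$-finitely generated conical semigroup with a linear subspace?
\end{question}

\section{General cones and unimodular fans}\label{sec:general}

\subsection{Properties of convex fans}

A cone is \emph{unimodular} if it is spanned by part of a lattice basis. These vectors are its \emph{generators}. A \emph{convex fan} $\Sigma$ is the union of an increasing sequence of finite fans of unimodular cones, each with full-dimensional convex support. We write $|\Sigma|$ for its support and call its maximal cones \emph{chambers}. A facet of a chamber is a \emph{wall} if it lies in two chambers, and a \emph{boundary facet} otherwise. The \emph{dual graph} has the chambers as vertices and the walls as edges.

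For a generator $v$ of a chamber $\sigma$, let $\xi^\sigma_v$ be the linear form giving the $v$-coordinate in the basis of generators of $\sigma$. By convexity,
\begin{equation}\label{eq:boundary}
\xi_v^\sigma\ge0\text{ on }|\Sigma|\quad\text{if the facet of $\sigma$ opposite to $v$ is a boundary facet.}
\end{equation}
If instead this facet is a wall, let $v'$ be the generator opposite to it in the other chamber $\sigma'$. There is then a \emph{wall relation} $v+v'=\sum_uk_uu$, where $u$ runs over the generators of the wall and $k_u\in\ZZ$. It gives
\begin{equation}\label{eq:cross}
\xi^{\sigma'}_{v'}=-\xi^\sigma_v,\qquad \xi^{\sigma'}_u=\xi^\sigma_u+k_u\xi^\sigma_v .
\end{equation}
If a function $f$ on $|\Sigma|$ is linear on each chamber, its \emph{bend} at this wall is $f(v)+f(v')-\sum_uk_uf(u)$. The function is convex exactly when all its bends are nonnegative. We call $f$ a \emph{height function} if all its bends are positive and it takes integer values at integer points.

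We will triangulate a cone by adding one point at a time. Since there are infinitely many steps, we may neither refine the part already built nor rescale its height function. The subdivision used below is a case of relative desingularization of fans; see \cite[Section 5]{Wlodarczyk}.

\begin{lemma}\label{lem:extend}
Let $\Sigma$ be a finite convex fan with support $D\subseteq\RR^m_{\ge0}$ and height function $f$, and let $x\in\ZZ^m_{\ge0}$. Then there is a finite convex fan $\Sigma'\supseteq\Sigma$ with support $D+\RR_{\ge0}x$ and with a height function extending $f$.
\end{lemma}
\begin{proof}
Assume $x\notin D$. Subdivide $D+\RR_{\ge0}x$ into $D$ and the cones $F+\RR_{\ge0}x$, where $F$ runs over the facets of $D$ whose inequalities $x$ violates. This polyhedral fan has two properties.
\begin{enumerate}
\item Each maximal cone is $F+\cone W$, where $F$ is a face of $D$ and $W$ is a set of primitive integer vectors outside $D$ that are linearly independent modulo $\Span F$.
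\item The maximal cones are the domains of linearity of a rational convex piecewise linear function $g$ vanishing on $D$.
\end{enumerate}
For (2), take $g(y)=\min\{\lambda\ge0:y-\lambda x\in D\}$. Define the \emph{multiplicity} of $F+\cone W$ as the index in $\ZZ^m$ of the subgroup generated by $W$ and $\ZZ^m\cap\Span F$.

Suppose that this index exceeds $1$. Then there is a primitive integer vector $w=y+\sum\lambda_iw_i$ with $y\in F$, $w_i\in W$ and $0\le\lambda_i<1$, where some $\lambda_i$ is nonzero. The cone meets $D$ in $F$, so $w\notin D$. Perform the star subdivision at $w$. In every maximal cone $F'+\cone W'$ containing $w$, the vector $w$ has the same expression. That cone is replaced by cones of two kinds:
\[
F'+\cone\bigl((W'\setminus\{w_i\})\cup\{w\}\bigr)\ \text{ with }\lambda_i>0,\qquad F''+\cone(W'\cup\{w\})\ \text{ with $F''$ a facet of $F'$, $y\notin F''$.}
\]
In the first kind the multiplicity has been multiplied by $\lambda_i$. Property (1) persists. So does (2), after subtracting from $g$ a small positive rational multiple of the piecewise linear function that is $1$ at $w$ and $0$ on the other rays. Each new cone has a lexicographically smaller pair $(\dim F,\text{multiplicity})$ than the cone it came from. Hence after finitely many steps all multiplicities are $1$.

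Now subdivide each $F+\cone W$ into the cones $\sigma+\cone W$ with $\sigma\in\Sigma$ and $\sigma\subseteq F$. This gives a unimodular fan $\Sigma'\supseteq\Sigma$. Extend $f$ to a function $f_0$, linear on the chambers of $\Sigma'$, that vanishes at the new generators. At a wall interior to some $F+\cone W$, the bend of $f_0$ is positive and that of $g$ is zero. At every other wall the bend of $g$ is positive. So $f_0+cg$ is a height function for a sufficiently large and divisible integer $c$.
\end{proof}

\subsection{Gluing cones along a tree}

The next lemma is a ping-pong argument modeled on the theory of linear reflection groups of Tits and Vinberg \cite{Vinberg}. Here the cones being glued need not be isomorphic. We say that a cone is \emph{$\ZZ$-closed} if it contains all integer points of its closure.

A \emph{port} of a full-dimensional convex cone $P$ is a triple $(\alpha,\omega,p)$, consisting of an integer linear form and two integer points of $P$, such that $\alpha(\omega)=1$, $\alpha(p)=0$ and
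\begin{equation}\label{eq:port}
P\subseteq\Phi+\RR_{\ge0}(\omega-p),\qquad\text{where }\Phi:=P\cap\ker\alpha .
\end{equation}
We call $\Phi$ the \emph{face} of the port. Two ports $(\alpha,\omega,p)$ and $(\alpha',\omega',p')$ are \emph{separated} if $\alpha(p')>0$ and $\omega+p-\omega'\in P$, and the same holds with their roles exchanged.

\begin{lemma}\label{lem:glue}
Let $P_y\subseteq\RR^N$ be full-dimensional convex cones indexed by the vertices of a connected multigraph. Suppose that every edge $yy^*$ is assigned a port $(\alpha,\omega,p)$ of $P_y$ and a port $(-\alpha,6p-\omega,p)$ of $P_{y^*}$ with the same face $\Phi$. Suppose also that distinct edges at a vertex have separated ports. Let $P_*=\bigcup_yP_y$.
\begin{enumerate}
\item The graph is a tree and $P_*$ is convex. For an edge as above, the cones on the side of $y$ lie in $\Phi+\RR_{\ge0}(\omega-3p)$, and the others lie in $\Phi+\RR_{\ge0}(3p-\omega)$.
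\item If every $P_y$ is $\ZZ$-closed, then so is $P_*$.
\item If $P_y$ has pointed closure for some $y$ of degree at least two, then so does $P_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an edge $e=yy^*$ with port $(\alpha,\omega,p)$ at $y$, put $T(y,e)=\Phi+\RR_{\ge0}(\omega-3p)$. This cone contains $P_y$ by \eqref{eq:port}. At the other end the same definition gives $T(y^*,e)=\Phi+\RR_{\ge0}(3p-\omega)$.

Let $e'=yy'$ be another edge, with port $(\alpha',\omega',p')$ at $y$. By \eqref{eq:port} we can write $p'=\phi+h(\omega-p)$ with $\phi\in\Phi$ and $h=\alpha(p')\ge1$. Then
\[
3p'-\omega'=(\omega+p-\omega')+3\phi+(6h-4)p+(3h-1)(\omega-3p),
\]
and each summand lies in $T(y,e)$. Therefore
\begin{equation}\label{eq:nest}
T(y',e')\subseteq T(y,e)\qquad\text{and}\qquad\alpha(3p'-\omega')\ge2 .
\end{equation}

(1) Along a walk $y_0,e_1,y_1,\dots,e_l,y_l$ without backtracking, \eqref{eq:nest} gives $P_{y_l}\subseteq T(y_1,e_1)$. Since $P_{y_0}$ lies on the other side of the hyperplane of $e_1$, we have $y_l\ne y_0$. So the graph is a tree and the stated inclusions hold. They imply that a segment from $P_{y_0}$ to $P_{y_l}$ meets the face of $e_1$, which lies in $P_{y_0}\cap P_{y_1}$. Convexity follows by induction on $l$.

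(2) Let $z$ be an integer point of the closure of $P_*$. Starting at any vertex, cross an edge whenever its form at the current vertex is negative on $z$. Suppose that we enter $y$ through $e$ and leave through $e'$. Then $z$ lies in the closure of $T(y',e')$, where $\alpha+2\alpha'\ge0$ by \eqref{eq:nest}. Thus $1\le|\alpha'(z)|\le|\alpha(z)|/2$, so the walk stops at some vertex $y$. Take an interior point $o$ of $P_y$. The half-open segment $[o,z)$ lies in the convex set $P_*$, and the forms of all edges at $y$ are positive on it. By (1) it lies in $P_y$. Hence $z$ lies in the closure of $P_y$, and so in $P_y$.

(3) The closure of $P_*$ lies in $\overline\Phi+\RR(\omega-3p)$. So any line in it is parallel to $\omega-3p$, and likewise to $\omega'-3p'$. By \eqref{eq:nest}, the pair $(\alpha,\alpha')$ takes values $(1,-c)$ and $(-c',1)$ on these vectors, with $c,c'\ge2$. Hence they are not parallel.
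\end{proof}

\section{Fans with bounded wall relations}\label{sec:bounded}

\subsection{Fans in the plane}

Our bypass of a wall is modeled on a complete fan in the plane. In this fan, large data at one ray are balanced by bounded data at many other rays.

\begin{lemma}\label{lem:plane}
There is an integer $\kappa\ge4$ with the following property. For every even $k\ge4$ and every $\mu\ge0$, there is a complete unimodular fan in $\RR^2$ with generators
\[
y_{-1}=(0,1),\quad y_0=(1,0),\quad y_1,\ \dots,\ y_L=(-1,k),\quad y_{L+1}=y_{-1}
\]
in clockwise order, where $L$ is even, such that:
\begin{enumerate}
\item $y_{j-1}+y_{j+1}=d_jy_j$ with $1\le d_j\le4$ for $0\le j\le L$;
\item for every integer $c$ with $|c|\le\mu$ and either parity, there are integers $2\le c_j\le\kappa$, indexed by the $j\in\{0,\dots,L\}$ of that parity, with $cy_{-1}+\sum_jc_jy_j=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
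Start with the generators
\[
(0,1),\ (1,0),(1,-1),\dots,(1,-4),\ (0,-1),\ (-1,0),(-1,1),\dots,(-1,k).
\]
Here $d_j=4$ at $(0,-1)$, and the other $d_j$ with $0\le j\le L$ are $1$ or $2$. Let $r$ be a large integer. For each of the four pairs
\[
(g_0,g_1)=\pm\bigl((1,0),(1,-1)\bigr),\quad\pm\bigl((1,-2),(1,-3)\bigr),
\]
insert the vectors $g_l=g_{l-1}+g_{l-2}$ for $l=2,\dots,2r$ in turn. An inserted vector starts with $d_j=1$ and raises the values at its two neighbors by one. No vector is raised more than twice, and $(0,-1)$ is never raised. This proves (1).

The vectors $(1,0),(1,-1),(1,-2),(1,-3)$ now have indices $0,2r,2r+1,4r+1$. So two of them form a basis of $\ZZ^2$ with even indices, and two form a basis with odd indices. Moreover $L=8r+k+2$, and $y_{j+4r+4}=-y_j$ for $0\le j\le4r+2$. Finally, $g_{2l}$ comes $l$ places after $g_0$.

Fix a parity and put $w=-cy_{-1}-2\sum y_j$, summing over the $j\in\{0,\dots,L\}$ of that parity. Opposite vectors cancel, so $w$ is bounded in terms of $k$ and $\mu$, independently of $r$. It suffices to write $w$ as an integer combination, with absolutely bounded coefficients, of the $y_j$ of this parity with $0\le j\le4r+2$. Indeed, a negative coefficient can be traded for a positive one at the opposite vector.

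Let $g_l$ and $g_l'$ be the two sequences taken with the plus sign, and let $\varphi$ be the golden ratio. Then $g_l=\varphi^l\gamma+O(\varphi^{-l})$ and $g'_l=\varphi^l\gamma'+O(\varphi^{-l})$, for fixed linearly independent $\gamma,\gamma'\in\RR^2$. Choose $\delta,\delta'\in\{0,2\}$ so that all $g_{4l+\delta}$ and $g'_{4l+\delta'}$ have indices of the given parity. Write $w=\lambda\varphi^\delta\gamma+\lambda'\varphi^{\delta'}\gamma'$. Expand $|\lambda|$ and $|\lambda'|$ greedily in base $\varphi^4<7$, down to remainders less than $1$. This gives integers $\epsilon_l,\epsilon'_l\in[-6,6]$ such that
\[
w-\sum_{l\ge0}\epsilon_lg_{4l+\delta}-\sum_{l\ge0}\epsilon'_lg'_{4l+\delta'}
\]
is an integer vector of absolutely bounded length. All the vectors used are available once $r$ is large in terms of $k$ and $\mu$. Expressing the remainder in the basis of the given parity proves (2).
\end{proof}

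\subsection{Admissible fans}

From now on let $m=n+1\ge2$, and write $[l]=\{1,\dots,l\}$. We fix two disjoint alphabets of $2m+6$ letters each. The alphabet $\cA$ consists of the pairs $\cA_s=\{a_s,a_s'\}$ for $0\le s\le m$ and four \emph{extra} letters. The alphabet $\cB$ consists of a set $\cB_0$ of $2m+2$ letters and four extra letters. Put
\[
I=[2m]\sqcup\cA\sqcup\cB,\qquad N=|I|=6m+12=6n+18 .
\]
A \emph{frame} is a basis $(v_x)_{x\in I}$ of $\ZZ^N$. We identify it with the matrix in $\GL(N,\ZZ)$ having these columns.

\begin{definition}\label{def:admissible}
An \emph{admissible fan} is a convex fan in $\RR^N$ in which the generators of each chamber are listed as a frame, and some walls are declared \emph{short}, subject to the following conditions.
\begin{enumerate}
\item[(A1)] For each letter $g\in\cA\cup\cB$, the generator $v_g$ is the same vector $\omega_g$ in all chambers.
\item[(A2)] Each short wall has a \emph{color} $s\in[m]$ and is opposite to $v_s$ in both of its chambers. No other wall is opposite to a generator with index in $[m]$.
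\item[(A3)] In a wall relation, the coefficient of $\omega_g$ is zero if $g\in\cB_0$, or if the wall is short of color $s$ and $g\in\cA_s$. Otherwise it is positive.
\item[(A4)] The short walls form a spanning tree of the dual graph, and all coefficients in their relations lie in $[0,\kappa]$.
\end{enumerate}
\end{definition}

A single chamber forms an admissible fan. So do two chambers of an admissible fan that share a short wall, since their union is convex by (A4) and \eqref{eq:cross}.

\begin{proposition}\label{prop:admissible}
Let $C$ be the cone of finite nonnegative combinations of a finite or infinite sequence in $\ZZ^m_{\ge0}$ that begins with a basis of $\ZZ^m$. Then there are an admissible fan $\Delta$ and a coordinate projection $\pi:\RR^N\to\RR^m$ with
\[
\pi(|\Delta|)=C,\qquad\pi(|\Delta|\cap\ZZ^N)=S_C .
\]
The kernel of $\pi$ is spanned by generators of a chamber, including all the $\omega_g$. An algorithm that reads the sequence can list the framed chambers and the short walls of $\Delta$.
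\end{proposition}
\begin{proof}
\emph{Step 1: lifting a triangulation.} By Lemma~\ref{lem:extend}, $C$ is the support of a convex fan $\Sigma=\bigcup_r\Sigma_r$ with a height function $f$. Multiply $f$ by $4$. Grow a spanning tree of the dual graph one leaf at a time, so that it restricts to a spanning tree for each finite fan $\Sigma_r$. A chamber has only $m$ facets. So we can give each new tree wall a number in $[m]$, in such a way that the tree walls of any chamber have distinct numbers.

Extend $\ZZ^m$ to $\ZZ^N$ by basis vectors $e_1,\dots,e_m$ and $\omega_g$ for $g\in\cA\cup\cB$, and let $\pi$ send these vectors to zero. Put
\[
\eta=\sum_{i\in[m]}e_i+\sum_{g\notin\cB_0}\omega_g,\qquad \tilde v=v+f(v)\eta .
\]
For a chamber $\sigma$ of $\Sigma$, let $\tilde\sigma$ be generated by all $e_i$, all $\omega_g$, and the vectors $\tilde v$ for the generators $v$ of $\sigma$. In its frame, $e_i$ has index $i$, $\omega_g$ has index $g$, and the $\tilde v$ have indices $m+1,\dots,2m$. Since $f$ is convex, these \emph{lifted chambers} form convex fans $\widetilde\Sigma_r$. In the relation of a lifted wall, every summand of $\eta$ has coefficient equal to the bend of $f$, a positive multiple of $4$.

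\emph{Step 2: the bypass of a tree wall.} Consider a tree wall with number $i$ between $\sigma$ and $\sigma'$. Let $\rho$ be the set of generators of the lifted wall other than $e_i$, and write the relation of that wall as
\[
\tilde v+\tilde v'=ke_i+\sum_{u\in\rho}k_uu .
\]
Use coordinates $(y,t)\in\RR^2\times\RR^\rho$ with respect to the basis $\tilde v,e_i,\rho$. Take the fan of Lemma~\ref{lem:plane} for this $k$ and for $\mu=\max_u|k_u|$. Choose $i'\in[m]\setminus\{i\}$. For each $u\in\rho$ we choose integers $c_0(u),\dots,c_L(u)$ with
\begin{equation}\label{eq:balance}
k_uy_{-1}+\sum_{j=0}^Lc_j(u)y_j=0 .
\end{equation}
We require $c_j(\omega_g)=0$ if $g\in\cB_0$, if $g\in\cA_i$ and $j$ is even, or if $g\in\cA_{i'}$ and $j$ is odd. In all other cases we require $2\le c_j(u)\le\kappa$. For $u=\omega_g$ with $g\in\cB_0$ this is consistent because $k_u=0$. For the other $u$, apply Lemma~\ref{lem:plane}(2) with $c=k_u$ for one parity and, if both parities are needed, with $c=0$ for the other.

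Let $h_u$ be the function on $\RR^2$ that is linear on the cones of the plane fan, vanishes on $\cone\{y_{-1},y_0\}$, and has bends $k_u$ at $y_{-1}$ and $c_j(u)$ at $y_j$. It exists because crossing $y_j$ clockwise adds the bend times $\det(\,\cdot\,,y_j)$ to the linear piece, and these changes sum to zero by \eqref{eq:balance}. Put $h=(h_u)_{u\in\rho}$ and $z_j=(y_j,h(y_j))\in\ZZ^N$. Then $z_{-1}=z_{L+1}=e_i$, $z_0=\tilde v$, $z_L=\tilde v'$, and
\begin{equation}\label{eq:short}
z_{j-1}+z_{j+1}=d_jz_j+\sum_{u\in\rho}c_j(u)u\qquad(0\le j\le L).
\end{equation}

The \emph{bypass} consists of the unimodular cones generated by $\rho\cup\{z_j,z_{j+1}\}$ for $0\le j<L$. They form a chain from $\tilde\sigma$ to $\tilde\sigma'$, with walls generated by $\rho\cup\{z_j\}$ for $0\le j\le L$. Declare these walls short, with color $i$ for even $j$ and color $i'$ for odd $j$. In the frame of a bypass chamber, give index $i$ to the vector $z_j$ with $j$ odd, index $i'$ to the one with $j$ even, and index $g$ to $\omega_g$. Distribute the remaining indices arbitrarily.

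\emph{Step 3: convexity.} Fix $r$ and add to $\widetilde\Sigma_r$ the bypasses of its tree walls, one at a time. We show by induction that the result is a convex fan whose only walls are lifted walls and short walls. Let $P$ be the support just before the bypass of Step 2 is added. The facets of $\tilde\sigma$ and $\tilde\sigma'$ opposite to $e_i$ are still boundary facets, by the choice of the numbers. So $P$ lies over the wedge $K=\cone\{y_0,y_L\}$. We claim that for $\theta\in\{\tilde\sigma,\tilde\sigma'\}$ and $u\in\rho$ we have on $P$
\begin{equation}\label{eq:old}
\xi^\theta_u\ge0\ \text{ if $u$ is some $\omega_g$},\qquad \xi^\theta_u+\xi^\theta_{e_i}\ge0\ \text{ otherwise.}
\end{equation}

The first inequality follows from \eqref{eq:boundary}, since $\omega_g$ belongs to every chamber. For the second, go around the codimension-two face of $\theta$ that omits $u$ and $e_i$. We meet generators $w_0=u,\ w_1=e_i,\ w_2,\dots$, with $w_{j-1}+w_{j+1}\equiv\nu_jw_j$ modulo that face. If $w_2$ exists, there are two cases.
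\begin{itemize}
\item If $u=e_l$, we first enter an earlier bypass with number $l\neq i$. Its set $\rho$ contains $e_i$. So $\nu_1\ge2$, and the next facet is a boundary facet.
\item Otherwise we first cross a lifted wall, which does not have number $i$, and $\nu_1\ge4$. The next facet is either a boundary facet or leads into an earlier bypass with number $i$. That bypass belongs to a wall other than the one just crossed, so its set $\rho$ contains $w_2$. Thus $\nu_2\ge2$, and the next facet is a boundary facet.
\end{itemize}
So the walk ends at a boundary facet, say at $w_{j_0}$, and every $\nu_j$ is at least $2$. Along the walk, the values of $\xi^\theta_{e_i}$ begin $0,1$ and increase. By \eqref{eq:boundary}, $P$ therefore lies in $\cone\{w_0,w_{j_0}\}$ modulo the face. The values of $\xi_u^\theta+\xi^\theta_{e_i}$ begin $1,1$ and do not decrease. This proves \eqref{eq:old}.

Let $\chi$ be the piecewise linear function on the plane fan that is $1$ at $y_{-1}$ and $0$ at the other generators. Put $h'_u=h_u$ if $u$ is some $\omega_g$, and $h'_u=h_u-\chi$ otherwise. Subtracting $\chi$ lowers the bends at $y_0$ and $y_L$ by one, so the bends of $h'_u$ at $y_0,\dots,y_L$ are nonnegative. The bend at $y_{-1}$ is $k_u$ or $k_u+k$, respectively. It is nonnegative by \eqref{eq:old} for $\theta=\tilde\sigma$, evaluated at $\tilde v'$. Hence
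\[
P'=\{(y,t):t_u\ge h'_u(y)\text{ for all }u\in\rho\}
\]
is convex, and it contains $P$ by \eqref{eq:old}.

Over the complement of the interior of $K$, the set $P'$ is exactly the union of the bypass chambers. Over the boundary of $K$, it is the union of the two facets opposite to $e_i$, so it lies in $P$. Thus the bypass meets $P$ only in these two facets, and we obtain a fan with the stated walls. Now take a segment with endpoints in the new support. It lies in $P'$, so its part that is not over $K$ lies in the bypass. Its part over $K$ is a subsegment with endpoints in $P$, and so lies in $P$. The new support is therefore convex.

\emph{Step 4: conclusion.} Let $\Delta$ be the union of these fans over $r$. Conditions (A1)--(A4) follow from Step 1 and \eqref{eq:short}; the tree of short walls is a subdivision of the tree chosen in Step 1. If $z$ lies in the bypass added in Step 3, then $z+ce_i$ lies over $K$ for large $c$, and hence in $P$. So bypasses do not change the image under $\pi$, and $\pi(|\Delta|)=C$. Each $x\in S_C$ is the image of the integer point $x+f(x)\eta$. Finally, every choice above is that of a finite object with decidable properties, so it can be made by exhaustive search.
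\end{proof}

We record two properties of admissible fans. For a letter $g$, define
\[
J(g)=\begin{cases}
(\cA\setminus\{g\})\cup([2m]\setminus\{s\})&\text{if }g\in\cA_s,\ 0\le s\le m,\\
(\cA\setminus\{g\})\cup[2m]&\text{if $g\in\cA$ is extra},\\
\cB\setminus\{g\}&\text{if }g\in\cB_0,\\
(\cB\setminus\{g\})\cup[2m]&\text{if $g\in\cB$ is extra}.
\end{cases}
\]
For a framed chamber $\sigma$ we abbreviate $\xi^\sigma_{v_x}$ to $\xi^\sigma_x$.

\begin{lemma}\label{lem:block}
Let $\Delta$ be an admissible fan.
\begin{enumerate}
\item For every chamber $\sigma$, letter $g$ and $x\in J(g)$, we have $\xi_g^\sigma\ge0$ and $\xi^\sigma_g+\xi^\sigma_x\ge0$ on $|\Delta|$.
\item The cone $|\Delta|$ is $\ZZ$-closed.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (A1), a facet opposite to any $\omega_g$ is a boundary facet. So \eqref{eq:boundary} gives both inequalities, unless $x\in[2m]$ and $v_x$ is opposite to a wall. In that case the coefficient $k$ of $\omega_g$ in the wall relation is at least $1$, by (A2) and (A3). By \eqref{eq:cross} we have $\xi^\sigma_g+k\xi^\sigma_x=\xi_g^{\sigma'}\ge0$. The form $\xi^\sigma_g+\xi^\sigma_x$ is a convex combination of this form and $\xi^\sigma_g$.

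(2) Let $z$ be an integer point of the closure, and fix an extra letter $b\in\cB$. Choose $\sigma$ minimizing the nonnegative integer $\xi^\sigma_b(z)$. If $\xi_x^\sigma(z)<0$ for some $x$, then $v_x$ is opposite to a wall, by \eqref{eq:boundary}. Crossing this wall lowers $\xi_b(z)$, by \eqref{eq:cross} and (A3). Hence $z\in\sigma$.
\end{proof}

\section{A universal \texorpdfstring{$(R,G)$}{(R,G)}-finitely generated cone}\label{sec:universal}

Consider all pairs consisting of a basis of $\ZZ^m$ in $\ZZ_{\ge0}^m$ and a program that lists points of $\ZZ^m_{\ge0}$. Proposition~\ref{prop:admissible} turns them into admissible fans $\Delta_1,\Delta_2,\dots$. Every recursively enumerable conical semigroup in $\ZZ^m_{\ge0}$ that spans $\RR^m$ contains a lattice basis, and so arises from one of these pairs.

We treat the fans as disjoint and run all the constructions in parallel. This lists their chambers $\sigma_0,\sigma_1,\dots$ and their short walls $\tau_0,\tau_1,\dots$ without repetition. Orient each short wall when it is listed. If it has color $s$ and leads from the frame $V^-$ to the frame $V^+$, its \emph{type} is the pair $t=(s,M_t)$, where $V^+=V^-M_t$. Right multiplication by $M_t$ replaces the column $v_s$ according to the wall relation, and permutes the columns indexed by $[2m]\setminus\{s\}$. By (A4), only finitely many types occur.

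\subsection{Encoding the fans in a group}

Let $A$ be the free product of groups of order two generated by the letters of $\cA$, and define $B$ from $\cB$ in the same way. Let $A_s$ and $B_0$ be the subgroups generated by $\cA_s$ and $\cB_0$. We use two classical theorems \cite[Chapter IV, Sections 3 and 7]{LS}. First, a finitely generated group with a recursively enumerable set of defining relations embeds in a finitely presented group with two generators (Higman \cite{Higman}, together with Higman--Neumann--Neumann). Second, some finitely presented group has unsolvable word problem (Novikov--Boone).

\begin{lemma}\label{lem:labels}
There are a finitely presented group $Q$, surjections $A\to Q$ and $B\to Q$ (both written $w\mapsto\bar w$), and elements $u_t^-,u_t^+\in Q$ for each type $t$, with the following properties. Let $H$ be the image of $B_0$.
\begin{enumerate}
\item If $t$ has color $s$, the rule $hu_t^-\bar\gamma\mapsto hu_t^+\bar\gamma$, for $h\in H$ and $\gamma\in A_s$, defines a bijection $\phi_t:Hu^-_t\bar A_s\to Hu^+_t\bar A_s$.
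\item Form the graph on $Q$ with an edge of type $t$ from $q$ to $\phi_t(q)$ whenever this is defined. Each component is an isolated vertex, a single edge with distinct ends, or a copy of the tree of short walls of some $\Delta_e$, with its orientations and types. Every $\Delta_e$ occurs.
\item There are a type $t$ and a computable sequence $w_j\in A$ such that each $\bar w_j$ is either $u_t^-$ or an isolated vertex, and no algorithm decides which.
\end{enumerate}
\end{lemma}
\begin{proof}
The element $\theta_s=a_sa_s'$ has infinite order. Take a copy $O_0$ of the set $A_0$ and, for each type $t$ of color $s$, two copies $O_t^-,O_t^+$ of $A_s$. We regard $\theta_0^i\in O_0$ as the chamber $\sigma_i$. Whenever $\tau_j$ has type $t$ and color $s$, identify $\theta_s^j\in O_t^-$ with its initial chamber and $\theta_s^j\in O_t^+$ with its terminal chamber. Call the resulting set $Y$.

A chamber has at most one short wall of each color. So each $O_t^\pm$ embeds in $Y$, and those of the same color are disjoint. Let $A_s$ act on its copies by right multiplication, and trivially on the rest of $Y$. This defines a right action of $A^\circ=A_0*\dots*A_m$ on $Y$.

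Let $E\subseteq A^\circ$ be generated by the elements $\theta_0^i\theta_s^{j'-j}\theta_0^{-i'}$, one for each two points $\theta_s^j,\theta_s^{j'}$ of the same $O_t^\pm$ that are identified with $\sigma_i,\sigma_{i'}$. These generators can be listed by an algorithm. For each $O_t^\pm$ choose one such pair $(i,j)$ and put $u_t^\pm=\theta_0^i\theta_s^{-j}$. By the definition of $E$, the rules
\[
\gamma\mapsto E\gamma\ \text{ on }O_0,\qquad\gamma\mapsto Eu_t^\pm\gamma\ \text{ on }O_t^\pm
\]
give a well-defined map $Y\to E\backslash A^\circ$. Since $E$ fixes $1\in O_0$, this map has the left inverse $Ew\mapsto1\cdot w$. So it is injective.

Let $Q_0=A^\circ*_EA^\circ$ be the amalgam of two copies of $A^\circ$ along $E$. Let $Z$ be a finitely presented group with unsolvable word problem. Embed $Q_0*Z$ in a finitely presented group with two generators. For each of these two generators, amalgamate with a dihedral group, identifying its rotation subgroup with the cyclic group of that generator. The result is a finitely presented group $Q\supseteq Q_0*Z$ generated by four involutions. Map $A^\circ$ to the first factor of $Q_0$, map $B_0$ onto the second factor, and map the extra letters of each alphabet to the four involutions.

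The two factors of $Q_0$ intersect in $E$, so $Y$ embeds in $H\backslash Q$. In particular the cosets $Hu_t^\pm\bar\gamma$, for $\gamma\in A_s$, are distinct. This proves (1).

The graph in (2) covers the graph on $H\backslash Q$ whose edges join $\gamma\in O_t^-$ to $\gamma\in O_t^+$. If $\gamma=\theta_s^j$ with $\tau_j$ of type $t$, this edge is the wall $\tau_j$. Otherwise neither of its ends was identified with another point, and the edge is a whole component. So the components downstairs are as described. They are trees, so each component upstairs is a copy of one of them. This proves (2).

For (3), choose $w_j$ with $\bar w_j=u_t^-\zeta_j$, where $\zeta_j$ runs over all words in the generators of $Z$. If $\zeta_j\ne1$ in $Z$, then $\bar w_j\notin Q_0$. It is then isolated, since all edges have their ends in $Q_0$.
\end{proof}

\subsection{The group \texorpdfstring{$G$}{G}}

For a frame $V=(v_x)$ and a letter $g$, put $p_g=\sum_{x\in J(g)}v_x$. Let $M_g\in\GL(N,\ZZ)$ be the involution such that $VM_g$ is obtained from $V$ by replacing $v_g$ with $6p_g-v_g$.

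A \emph{state} is a pair $(q,V)$ consisting of a \emph{label} $q\in Q$ and a frame $V$. We allow the following \emph{moves} and their inverses, where $a\in\cA$ and $b\in\cB$:
\[
(q,V)\mapsto(q\bar a,VM_a),\qquad(q,V)\mapsto(\bar bq,VM_b),\qquad(q,V)\mapsto(\phi_t(q),VM_t).
\]
The last is a \emph{wall move}, and is available only where $\phi_t$ is defined. There are two commutation rules.
\begin{enumerate}
\item[(C1)] The $\cA$-moves commute with the $\cB$-moves.
\item[(C2)] A wall move of color $s$ commutes with the move of each $g\in\cA_s\cup\cB_0$, and its domain is invariant under that move.
\end{enumerate}
Rule (C1) holds because $J(a)\cap\cB=J(b)\cap\cA=\varnothing$. On labels, (C2) follows from Lemma~\ref{lem:labels}(1). On frames, it holds because the wall relation does not involve $v_g$, by (A3), and because the wall move does not change $p_g$.

Let $\cX$ be the set of states reachable from $(1,\mathrm{Id})$, and put
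\[
G=\{V:(1,V)\in\cX\}.
\]
Moves commute with left multiplication of frames. So $G$ is a group, and it acts on $\cX$ by left multiplication.

\begin{lemma}\label{lem:group}
The group $G$ is finitely generated. Every column of a frame occurring in $\cX$ is a column of an element of $G$.
\end{lemma}
\begin{proof}
By (C1), the matrices $M_g$ define a homomorphism $M:A\times B\to\GL(N,\ZZ)$. The group $A\times B$ acts transitively on labels by $q\cdot(a,b)=\bar b^{-1}q\bar a$. The stabilizer of $1$ is the fiber product $\Gamma=\{(a,b):\bar a=\bar b\}$. As observed by Mihailova \cite{Mihailova}, $\Gamma$ is finitely generated. Indeed, it is generated by lifts of the generators of $A$ and of $B$, together with the pairs $(c,1)$, where $c$ runs over a finite set that normally generates the kernel of $A\to Q$.

Choose $w_q\in A\times B$ with $1\cdot w_q=q$ and $w_1=1$. Then $G$ is generated by the elements $M(w_q)M'M(w_{q'})^{-1}$, one for each move from a label $q$ to a label $q'$ with matrix $M'$. For the move of a letter, this element lies in $M(\Gamma)$. For a wall move of type $t$ and color $s$, we have $q=u_t^-\cdot w$ and $q'=u_t^+\cdot w$ for some $w\in A_s\times B_0$. Up to factors from $M(\Gamma)$ on both sides, the element then equals
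\[
M(w_{u_t^-})\,M(w)M_tM(w)^{-1}\,M(w_{u_t^+})^{-1}=M(w_{u_t^-})\,M_t\,M(w_{u_t^+})^{-1},
\]
by (C2). So $G$ is generated by $M(\Gamma)$ and one element for each type.

Any label can be brought to $1$ by $\cA$-moves alone, and also by $\cB$-moves alone. Any given column is unchanged by at least one of these two kinds of moves. This proves the second statement.
\end{proof}

\subsection{The cone}

The \emph{chamber} of a state is the cone spanned by its frame. Let $U^\circ$ be the union of the chambers of all states in $\cX$. A \emph{block} is a class of $\cX$ under wall moves. A \emph{layer} is a class under wall moves and $\cA$-moves. The \emph{support} of a block or layer is the union of its chambers.

A block covers a component of the graph of Lemma~\ref{lem:labels}(2), and that component is a tree. So, up to $\GL(N,\ZZ)$, a block is a single chamber, two chambers sharing a short wall, or one of the fans $\Delta_e$. In each case it is an admissible fan. Every label occurs in every layer. Hence each layer contains a copy of every $\Delta_e$, and also a block with a single chamber.

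\begin{proposition}\label{prop:convex}
The cone $U^\circ$ is convex and $\ZZ$-closed, and its closure is pointed. If a block has support $P$ and common generators $\omega_g$, then
\begin{equation}\label{eq:shadow}
U^\circ\subseteq P+\Span\{\omega_g:g\in\cA\cup\cB\}.
\end{equation}
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem:glue} twice. The blocks of a layer are glued along the letters of $\cA$, and then the layers are glued along the letters of $\cB$.

For each letter $g$ we partition the states into \emph{$g$-units}. If $g\in\cA_s$, a unit is a class under the wall moves of color $s$, so it has one or two states. If $g\in\cA$ is extra, a unit is a single state. If $g\in\cB_0$, a unit is a layer. If $g\in\cB$ is extra, a unit is a class under $\cA$-moves. By \eqref{eq:cross}, (A3) and the definition of $J(g)$, the triple $(\xi_g,v_g,p_g)$ is the same for all states of a $g$-unit. By (C1) and (C2), the move $g$ takes a $g$-unit to a $g$-unit. The latter has the triple $(-\xi_g,6p_g-v_g,p_g)$ and the same facets opposite to the $g$th generator. These pairs of units are the edges in our two applications of Lemma~\ref{lem:glue}.

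We have to show that the triples are separated ports. For a chamber $\sigma$ and a point $y$, write
\[
y=\xi^\sigma_g(y)(v_g-p_g)+\sum_{x\in J(g)}(\xi^\sigma_g+\xi^\sigma_x)(y)\,v_x+\sum_{x\notin J(g),\,x\ne g}\xi^\sigma_x(y)\,v_x .
\]
Suppose that for each $y$ in the support of the block or layer, some $\sigma$ in the unit satisfies
\begin{equation}\label{eq:test}
(\xi^\sigma_g+\xi^\sigma_x)(y)\ge0\ \text{ for }x\in J(g),\qquad\xi^\sigma_x(y)\ge0\ \text{ for }x\notin J(g).
\end{equation}
Then the triple is a port, and its face is the union of the facets opposite to $v_g$ in the unit. Ports of distinct letters $g,g'$ of the same alphabet are separated, because $v_g$ is a summand of $p_{g'}$ and $v_{g'}$ is a summand of $p_g$. For two ports of the same letter, it suffices to show that the point $p_g$ of one unit lies in no chamber of the other.

\emph{Gluing blocks.} Let $a\in\cA$, and let $y$ lie in the support of a block. Lemma~\ref{lem:block}(1) gives all of \eqref{eq:test} except the condition $\xi_s^\sigma(y)\ge0$, which is needed when $a\in\cA_s$ with $s\ge1$. If the unit has two chambers, this condition holds for one of them by \eqref{eq:cross}. If it has one chamber, the condition holds by (A2) and \eqref{eq:boundary}. Next, a chamber of the block that contains the point $p_a$ of $\sigma$ has all summands of $p_a$ and all $\omega_g$ among its generators. So it is $\sigma$ or, when $a\in\cA_s$, the neighbor of $\sigma$ across the facet opposite to $v_s$. In either case it belongs to the unit of $\sigma$.

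Thus Lemma~\ref{lem:glue} applies. The blocks of a layer form a tree. The support $\Lambda$ of the layer is convex, is $\ZZ$-closed by Lemma~\ref{lem:block}(2), and has pointed closure. For each of its blocks, with support $P$, we also get
\begin{equation}\label{eq:layer}
\Lambda\subseteq P+\Span\{\omega_a:a\in\cA\}.
\end{equation}

\emph{Gluing layers.} For $b\in\cB$, the generator $v_b$ is constant on a layer. If $b\in\cB_0$, the layer has just one $b$-unit, and \eqref{eq:test} holds for any chamber containing $y$.

Let $b$ be extra, and let $y\in\Lambda$. Fix a block of the layer containing $y$. Choose $\sigma$ in the given $b$-unit so that its block is nearest to that block in the tree. The path from the block of $\sigma$ cannot start with the edge of an $a$-unit containing $\sigma$, since the move $a$ would then give a nearer choice. Hence $\xi_a^\sigma(y)\ge0$ for all $a\in\cA$, by Lemma~\ref{lem:glue}(1). The other forms in \eqref{eq:test} vanish on the vectors $\omega_a$ of this block. So they are nonnegative at $y$, by \eqref{eq:layer} and Lemma~\ref{lem:block}(1).

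Suppose now that the point $p_b$ of one $b$-unit lies in a chamber $\sigma'$ of another $b$-unit of the layer. Choose $\sigma$ in the first unit so that its block is nearest to the block of $\sigma'$. The point $p_b$ lies in $\sigma$ and has positive coordinates at $v_1,\dots,v_{2m}$. So it lies in no other chamber of that block, and the two blocks differ. As before, the first edge of the path between them belongs to a unit that does not contain $\sigma$. The point $p_b$ lies on both sides of this edge, and hence in its face. It therefore lies in another chamber of the block of $\sigma$, a contradiction.

So Lemma~\ref{lem:glue} applies to the layers and gives the first statement. It also gives $U^\circ\subseteq\Lambda+\Span\{\omega_b:b\in\cB\}$, which together with \eqref{eq:layer} proves \eqref{eq:shadow}.
\end{proof}

\subsection{Proofs of the main theorems}

Let $U_n$ be the closure of $U^\circ$, and let $R$ be the standard basis of $\ZZ^N$.

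\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cone $U_n$ is full-dimensional and $G$-invariant. By Proposition~\ref{prop:convex} it is convex and pointed, and each of its integer points lies in a chamber. Such a point is a nonnegative integer combination of the columns of a frame. By Lemma~\ref{lem:group}, these columns lie in $G\cdot R$ and $G$ is finitely generated. So $U_n$ is $(R,G)$-finitely generated, and (3) implies (2). Also (2) implies (1), since the finite sums of elements of $\pi(G\cdot R)$ can be listed for any such lift.

Assume (1). Let $l\le n$ be the rank of the lattice $\ZZ^n\cap\Span S_C$. Define $\psi:\ZZ^m\to\ZZ^n$ by sending the first $l$ standard basis vectors to a basis of this lattice, the next to minus their sum, and the rest to zero. Then $\psi$ maps onto the lattice and $\psi(1,\dots,1)=0$. Hence
\[
S'=\ZZ^m_{\ge0}\cap\psi^{-1}(S_C)
\]
is a recursively enumerable conical semigroup that spans $\RR^m$ and satisfies $\psi(S')=S_C$. Some $\Delta_e$ was built from $S'$, and some block is a copy of $\Delta_e$. Let $P$ be the support of this block. Transporting the projection of Proposition~\ref{prop:admissible} gives an integer linear map $\pi'$ that vanishes on the $\omega_g$ of the block and satisfies $\pi'(P)=\cone S'$ and $\pi'(P\cap\ZZ^N)=S'$. By \eqref{eq:shadow},
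\[
S'\subseteq\pi'(S_{U_n})\subseteq\ZZ^m\cap\cone S'=S'.
\]
Therefore $\pi=\psi\circ\pi'$ maps $S_{U_n}$ onto $S_C$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
(1) Take $t$ and $w_j$ from Lemma~\ref{lem:labels}(3), and let $s$ be the color of $t$. The state $(\bar w_j,M(w_j))$ lies in $\cX$; call its chamber $\sigma$. Let $z_j$ be column $s$ of $M(w_j)M_t$. This vector is computable from $j$, and $\xi_s^\sigma(z_j)=-1$. If $\bar w_j=u_t^-$, the wall move of type $t$ is available, and so $z_j\in U_n$. If $\bar w_j$ is isolated, then $\sigma$ is a whole block. In that case $\xi_s^\sigma\ge0$ on $U_n$ by \eqref{eq:shadow}, and so $z_j\notin U_n$. No algorithm distinguishes the two cases.

(2) Let $S'\subseteq\ZZ^m_{\ge0}$ be the semigroup of a full-dimensional rational polyhedral cone, and take $\pi'$ as in the previous proof. Since $\pi'(U_n)\subseteq\RR^m_{\ge0}$, the set $F=U_n\cap\ker\pi'$ is a face of $U_n$. By Proposition~\ref{prop:admissible}, it spans $\ker\pi'$ and has an integer point in its relative interior. Thus $S'$ is isomorphic to the image of $S_{U_n}$ modulo $\Span F$. As $m\ge2$, there are infinitely many non-isomorphic $S'$, so these faces fall into infinitely many orbits.

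Suppose that the images of a rational polyhedral cone $\Pi\subseteq U_n$ covered $S_{U_n}$. Then each of these faces would be equivalent to the smallest face of $U_n$ containing some face of $\Pi$. That allows only finitely many orbits, a contradiction.
\end{proof}

\begin{remark}
Recursive enumerability served only to make $Q$ finitely presented, and this was needed only for the finite generation of $G$. For an arbitrary convex cone $C\subseteq\RR^n$, add its fan to the list $\Delta_e$. In Lemma~\ref{lem:labels}, embed $Q_0*Z$ in any two-generator group, which is possible for every countable group \cite[Chapter IV, Section 3]{LS}. The rest of the proof is unchanged. Thus every conical semigroup in $\ZZ^n$ has a closed pointed lift in $\RR^{6n+18}$ whose semigroup is generated by finitely many orbits of its integer automorphism group.
\end{remark}

\end{document}
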